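\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[capitalize,noabbrev]{cleveref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\XX}{{\mathbb X}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\RpwP}{\check R^{+}_{w,P}}
\newcommand{\checkalpha}{{\check\alpha}}
\newcommand{\checketa}{{\check\eta}}
\newcommand{\checkmu}{{\check\mu}}

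\begin{document}

\title[Bruhat diamonds and factorial Schubert varieties]{Bruhat diamonds and factoriality of $G/P$ Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Rietsch and Yang proved that every $\QQ$-Cartier Weil divisor on a simply-laced Schubert variety $\XX_{w,P}$ is Cartier, and that $\XX_{w,P}$ is factorial exactly when $b_2=b_{2\ell(w)-2}$. We give a short proof that treats all simply-laced types and all parabolic subgroups at once. It is a single descending induction in the Bruhat order, and rests on two elementary facts: a Bruhat interval of length two is a diamond, and two roots of a simply-laced root system span a saturated sublattice of the root lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex algebraic group $G$ that is simple and simply-connected, a Borel subgroup $B$ and a parabolic subgroup $P\supseteq B$. Each minimal coset representative $w\in W^P$ in the Weyl group determines a Schubert variety
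\[
\XX_{w,P}=\overline{BwP/P}\subseteq G/P,
\]
a normal projective variety of dimension $\ell(w)$. Woo and Yong \cite{WY06,WY23} asked which of these varieties are factorial or Gorenstein, and Li, Rietsch and Yang gave an answer in \cite{LRY}. The purpose of this note is to give a simpler proof of their main theorem.

\subsection{}
Write $b_i$ for the $i$-th Betti number, and regard the Picard group $\Pic(\XX_{w,P})$ as a subgroup of the Weil divisor class group $\Cl(\XX_{w,P})$.

\begin{mainthm}[{\cite[Theorem 1]{LRY}}]\label{mt:main}
Suppose $G$ is simply-laced. For every $P$ and every $w\in W^P$ the following hold.
\begin{enumerate}
\item Every $\QQ$-Cartier Weil divisor on $\XX_{w,P}$ is Cartier.
\item $\XX_{w,P}$ is factorial if and only if $b_2(\XX_{w,P})=b_{2\ell(w)-2}(\XX_{w,P})$.
\end{enumerate}
More precisely, $\Cl(\XX_{w,P})/\Pic(\XX_{w,P})$ is free abelian of rank $b_{2\ell(w)-2}-b_2$.
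\end{mainthm}

\begin{remark}
For full flag varieties of type $A$, part (2) follows from work of Bousquet-M\'elou and Butler \cite{BMB} and Enomoto \cite{En}. Enomoto conjectured it for every $G/B$. It is shown in \cite{LRY} that the simply-laced hypothesis cannot be dropped.
\end{remark}

\subsection{}
The Chevalley formula turns Theorem~\ref{mt:main} into a statement about weights. This reduction is standard and works in all types; compare \cite{Mat,Br,WY06}. What remains to be shown is that a rational weight $\lambda$ which has integer pairing with the coroots labelling the Schubert \emph{divisors} of $\XX_{w,P}$ also has integer pairing with the simple coroots labelling its Schubert \emph{curves}.

In \cite{LRY} this takes three steps. First, the Bruhat covers below $w$ are identified with the indecomposable inversions of $w$ \cite[Section 3]{LRY}, a description also found in \cite[Theorem 2.17]{En}. Second, for $P=B$ a triangular basis of such inversions is extracted from specially chosen reduced words \cite[Section 5.1]{LRY}. Third, this basis is modified recursively until it is adapted to $P$ \cite[Section 5.2]{LRY}.

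Our proof needs none of these steps. We consider instead the points $u\lambda$ of the Weyl orbit of $\lambda$ \emph{modulo the root lattice}. The hypothesis says that these points are congruent to each other in the top two ranks of a Bruhat interval. The conclusion says the same about the bottom two ranks. Any $u$ below the top two ranks is covered by two elements $s_\beta u$ and $s_\gamma u$ of the interval, and if $s_\beta u\lambda$ and $s_\gamma u\lambda$ are congruent, then a length estimate forces $u\lambda$ to be congruent to both. So the congruence spreads from the top of the interval to the bottom.

\begin{remark}
Passing information across Bruhat diamonds is a familiar technique. The diamond property goes back to \cite{BGG}. Arguments of this kind occur in Dyer's work on reflection subgroups and the Bruhat graph \cite{Dy}, in the study of Bruhat interval polytopes \cite{TW,CDM}, and in the diamond-generating sets of \cite{Pa,BGL}. The contribution here is to apply the technique to congruences modulo the root lattice.

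In a related direction, Dou \cite{Dou} has shown in all types that torsion in the local class groups of a Schubert variety is detected at the generic points of the singular locus. That argument involves \'etale covers, the topology of Bruhat intervals and Bott--Samelson fibres. We neither use nor recover this local result.
\end{remark}

\subsection{}
Background is collected in \cref{s:notation}. The induction just described is carried out in \cref{s:weights}. In \cref{s:Picard} we prove the standard reduction, and \cref{s:factorial} combines the two to give Theorem~\ref{mt:main}. The last two sections are not needed for this proof. \cref{s:Fano} recovers the Gorenstein and Fano criteria of \cite{LRY}, and \cref{s:Examples} contains two examples.

\section{Notation}\label{s:notation}

We keep close to the notation of \cite{LRY}. Everything recalled in this section holds in all Lie types. We assume $w\ne e$, since there is nothing to prove for a point.

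\subsection{Roots and the Bruhat order}
Let $R\supset R^+$ be the roots and positive roots of $G$, and let $\ZZ R$ be the root lattice. The simple roots, simple reflections and fundamental weights are $\alpha_i$, $s_i$ and $\omega_i$, for $i\in I$. A root $\beta$ has coroot $\check\beta$ and reflection $s_\beta\lambda=\lambda-\langle\lambda,\check\beta\rangle\beta$. The Weyl group of $P$ is $W_P=\langle s_j\mid j\in I_P\rangle$, with longest element $w_P$, and $I^P=I\setminus I_P$. The set $W^P$ consists of the shortest elements of the cosets in $W/W_P$.

We write $u\prec v$ if $u<v$ in the Bruhat order and $\ell(v)=\ell(u)+1$. In this case $u$ and $v$ differ by a reflection, which may be written on either side. We use two textbook facts, valid in any Coxeter group.
\begin{enumerate}
\item[(B1)] Every $u\in W$ factors uniquely as $u=xy$ with $x\in W^P$ and $y\in W_P$. We have $\ell(u)=\ell(x)+\ell(y)$, and the map $u\mapsto x$ preserves $\le$. See \cite[Propositions 2.4.4 and 2.5.1]{BB}.
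\item[(B2)] If $u<v$ and $\ell(u)\le\ell(v)-2$, then at least two elements of $[u,v]$ cover $u$. Indeed, the Bruhat order is graded by length, and each interval of length two has exactly four elements. See \cite[Theorem 2.2.6 and Lemma 2.7.3]{BB}.
\end{enumerate}
To $w\in W^P$ we attach
\begin{align*}
I^P_w&=\{k\in I^P\mid s_k\le w\},\qquad \Pcal_{w,P}=\bigoplus_{k\in I^P_w}\ZZ\,\omega_k,\\
\RpwP&=\{\checketa\mid \eta\in R^+,\ ws_\eta\in W^P,\ ws_\eta\prec w\}.
\end{align*}
The group $W_P$ fixes $\Pcal_{w,P}\otimes\QQ$ pointwise.

\subsection{Geometry of Schubert varieties}
The variety $\XX_{w,P}$ is normal \cite{RR}. It is paved by the affine spaces $BxP/P$ with $x\in W^P$ and $x\le w$, so the classes $[\XX_{x,P}]$ form a basis of its integral homology. In particular,
\begin{equation}\label{e:Betti}
b_2(\XX_{w,P})=|I^P_w|,\qquad b_{2\ell(w)-2}(\XX_{w,P})=|\RpwP|.
\end{equation}
A weight $\lambda=\sum_{k\in I^P}n_k\omega_k$ with $n_k\in\ZZ$ defines a line bundle $\Lcal_\lambda$ on $G/P$, which is ample when all $n_k>0$. We use the same symbol for its restrictions. The Chevalley formula \cite{Ch}, see also \cite[Lemma 8.1]{FW}, reads
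\begin{equation}\label{e:Chevalley}
c_1(\Lcal_\lambda)\cap[\XX_{w,P}]=\sum_{\checketa\in\RpwP}\langle\lambda,\checketa\rangle\,[\XX_{ws_\eta,P}].
\end{equation}
It holds in the homology of $\XX_{w,P}$, as this embeds in the homology of $G/P$.

Weil divisors have integer coefficients. Such a divisor is \emph{$\QQ$-Cartier} if a positive multiple of it is Cartier. A Schubert variety is \emph{factorial} if all its Weil divisors are Cartier, and \emph{$\QQ$-factorial} if they are all $\QQ$-Cartier. It is \emph{Gorenstein} if its canonical divisor is Cartier.

\section{Weights that are integral on $\RpwP$}\label{s:weights}

Throughout this section $G$ is simply-laced. The following proposition, which is the dual form of \cite[Theorem 5.3(1)]{LRY}, is the substance of Theorem~\ref{mt:main}.

\begin{prop}\label{p:integral}
Let $\lambda\in\Pcal_{w,P}\otimes\QQ$. If $\langle\lambda,\checketa\rangle\in\ZZ$ for all $\checketa\in\RpwP$, then $\lambda\in\Pcal_{w,P}$.
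\end{prop}

The hypothesis on $G$ enters only through the next lemma.

\begin{lemma}\label{l:tworoots}
Let $\beta,\gamma$ be distinct positive roots and let $a,b\in\QQ$. If $a\beta+b\gamma\in\ZZ R$, then $a,b\in\ZZ$.
\end{lemma}

\begin{proof}
Scale the invariant inner product so that all roots have squared length $2$. Inner products of roots are then integers, so every vector in $\ZZ R$ has even squared length. Also $|(\beta,\gamma)|\le1$, because $\beta$ and $\gamma$ are linearly independent. After subtracting integers from $a$ and $b$ we may assume $|a|,|b|\le\frac12$. Then
\[
\|a\beta+b\gamma\|^2=2a^2+2b^2+2ab\,(\beta,\gamma)\le\tfrac32<2.
\]
Hence $a\beta+b\gamma=0$, and so $a=b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:integral}]
Let $v=ww_P$, and write $\equiv$ for congruence modulo $\ZZ R$. We show by descending induction on $\ell(u)$ that
\begin{equation}\label{e:claim}
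u\lambda\equiv w\lambda\qquad\text{for all $u\in W$ with $u\le v$.}
\end{equation}

Suppose first that $\ell(u)\ge\ell(v)-1$, and factor $u=xy$ as in (B1). Then $x\le w$ and $\ell(x)\ge\ell(u)-\ell(w_P)\ge\ell(w)-1$. So either $x=w$, or $x=ws_\eta$ with $\checketa\in\RpwP$. Accordingly $u\lambda=x\lambda$ equals $w\lambda$ or $w\lambda-\langle\lambda,\checketa\rangle w\eta$, and \eqref{e:claim} holds by hypothesis.

Now suppose that $\ell(u)\le\ell(v)-2$. By (B2) there are distinct $\beta,\gamma\in R^+$ with $u\prec s_\beta u\le v$ and $u\prec s_\gamma u\le v$. By induction $s_\beta u\lambda\equiv w\lambda\equiv s_\gamma u\lambda$, so
\[
\langle u\lambda,\check\beta\rangle\,\beta-\langle u\lambda,\check\gamma\rangle\,\gamma\;=\;s_\gamma u\lambda-s_\beta u\lambda\;\in\;\ZZ R.
\]
Lemma~\ref{l:tworoots} gives $\langle u\lambda,\check\beta\rangle\in\ZZ$. Therefore $u\lambda\equiv s_\beta u\lambda\equiv w\lambda$, which proves \eqref{e:claim}.

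Finally, let $k\in I^P_w$. Taking $u=e$ and $u=s_k$ in \eqref{e:claim}, we get $\langle\lambda,\checkalpha_k\rangle\alpha_k=\lambda-s_k\lambda\in\ZZ R$. Thus the coefficient $\langle\lambda,\checkalpha_k\rangle$ of $\omega_k$ in $\lambda$ is an integer.
\end{proof}

\section{Cartier divisors on $\XX_{w,P}$}\label{s:Picard}

In this section $G$ has arbitrary type. For $\lambda\in\Pcal_{w,P}\otimes\QQ$ define the $\QQ$-divisor
\[
D(\lambda)=\sum_{\checketa\in\RpwP}\langle\lambda,\checketa\rangle\,\XX_{ws_\eta,P}.
\]
The following lemma is well known; see \cite[Proposition 6]{Mat}, \cite[Section 2.2]{Br} and \cite[Section 4]{LRY}. We include a proof.

\begin{lemma}\label{l:Picard}
Let $X=\XX_{w,P}$.
\begin{enumerate}
\item The Schubert divisors $\XX_{ws_\eta,P}$, for $\checketa\in\RpwP$, form a basis of $\Cl(X)$.
\item The map $\lambda\mapsto\Lcal_\lambda$ is an isomorphism $\Pcal_{w,P}\to\Pic(X)$, and $\Lcal_\lambda\cong\mathcal O_X(D(\lambda))$.
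\end{enumerate}
In particular, an integer combination of Schubert divisors is Cartier if and only if it equals $D(\lambda)$ for some $\lambda\in\Pcal_{w,P}$.
\end{lemma}

\begin{proof}
The open cell of $X$ is an affine space, so the Schubert divisors generate $\Cl(X)$. The cycle map $\Cl(X)\to H_{2\ell(w)-2}(X,\ZZ)$ sends them to a basis. It is therefore an isomorphism, and (1) follows.

As $X$ is normal, $\Pic(X)$ embeds in $\Cl(X)$. The composite embedding into homology is $\Lcal\mapsto c_1(\Lcal)\cap[X]$, see \cite[Section 19.1]{Fu}. Hence $\Lcal$ is determined by $c_1(\Lcal)\in H^2(X,\ZZ)=\operatorname{Hom}(H_2(X,\ZZ),\ZZ)$, that is, by its degrees on the curves $\XX_{s_k,P}$ with $k\in I^P_w$. By \eqref{e:Chevalley} applied to $s_k$, the degrees of $\Lcal_\lambda$ are the numbers $\langle\lambda,\checkalpha_k\rangle$. Every tuple of integers arises in this way from exactly one $\lambda\in\Pcal_{w,P}$, which gives the isomorphism in (2). By \eqref{e:Chevalley} applied to $w$, the class of $\Lcal_\lambda$ is that of $D(\lambda)$.
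\end{proof}

\section{Factorial Schubert varieties}\label{s:factorial}

\begin{proof}[Proof of Theorem~\ref{mt:main}]
Let $E$ be a Weil divisor on $X=\XX_{w,P}$ such that $mE$ is Cartier for some $m>0$. By Lemma~\ref{l:Picard} we may assume that $E$ is an integer combination of Schubert divisors, and then $mE=D(\mu)$ with $\mu\in\Pcal_{w,P}$. The coefficients of $D(\mu/m)=E$ are integers, so $\mu/m\in\Pcal_{w,P}$ by Proposition~\ref{p:integral}. Hence $E$ is Cartier, which proves (1).

Thus the finitely generated group $\Cl(X)/\Pic(X)$ is torsion-free, and so it is free. Its rank is $b_{2\ell(w)-2}-b_2$ by Lemma~\ref{l:Picard} and \eqref{e:Betti}. Since $X$ is factorial exactly when this group vanishes, (2) follows.
\end{proof}

\begin{remark}\label{r:general}
In arbitrary type, Lemma~\ref{l:Picard} says that the matrix
\[
M=\big(\langle\omega_k,\checketa\rangle\big)_{\checketa\in\RpwP,\ k\in I^P_w}
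\]
has independent columns and cokernel $\Cl(X)/\Pic(X)$. So $X$ is $\QQ$-factorial if and only if $M$ is square. It is factorial if and only if, in addition, $\det M=\pm1$. The last statement is \cite[Theorem 2]{LRY}.
\end{remark}

\section{The Gorenstein and Fano criteria}\label{s:Fano}

We now recover \cite[Theorems 3 and 4]{LRY}.

\subsection{The anticanonical weight}
Let $\rho=\sum_{i\in I}\omega_i$ and $\height(\checketa)=\langle\rho,\checketa\rangle$. An anticanonical divisor of $X=\XX_{w,P}$ is
\begin{equation}\label{e:K}
-K_X=\sum_{\checketa\in\RpwP}\big(\height(\checketa)+1\big)\,\XX_{ws_\eta,P}.
\end{equation}
For $P=B$ this follows from \eqref{e:Chevalley} and Ramanathan's theorem \cite[Theorem 4.2]{Ra} that the canonical sheaf is $\mathcal O_X(-\partial X)\otimes\Lcal_{-\rho}$, where $\partial X$ is the sum of the Schubert divisors. For general $P$, push forward along the birational morphism $\XX_{w,B}\to\XX_{w,P}$. It maps $\XX_{ws_\eta,B}$ birationally onto $\XX_{ws_\eta,P}$ if $ws_\eta\in W^P$, and contracts it otherwise.

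By Remark~\ref{r:general} there is a set of rows $\Bcal\subseteq\RpwP$ for which the submatrix $M_\Bcal$ of $M$ is invertible over $\QQ$. Choose any such set, and put
\[
(\hat n_k)_{k\in I^P_w}=M_\Bcal^{-1}\big(\height(\checketa)+1\big)_{\checketa\in\Bcal},\qquad \kappa=\sum_{k\in I^P_w}\hat n_k\omega_k.
\]
If $X$ is factorial, then necessarily $\Bcal=\RpwP$.

\begin{cor}\label{c:Fano}
Suppose that $G$ is simply-laced or that $X$ is factorial. Then $X$ is Gorenstein if and only if
\begin{equation}\label{e:Gor}
\langle\kappa,\checketa\rangle=\height(\checketa)+1\qquad\text{for all }\checketa\in\RpwP\setminus\Bcal.
\end{equation}
In that case the $\hat n_k$ are integers, the anticanonical bundle is $\Lcal_\kappa$, and $X$ is Fano if and only if all $\hat n_k>0$.
\end{cor}

\begin{proof}
The weight $\kappa$ is the only element of $\Pcal_{w,P}\otimes\QQ$ for which $D(\kappa)$ agrees with \eqref{e:K} in the coefficients indexed by $\Bcal$. By Lemma~\ref{l:Picard}, condition \eqref{e:Gor} therefore holds exactly when $-K_X$ is $\QQ$-Cartier. By Theorem~\ref{mt:main}, or by factoriality, this is the same as being Cartier. In that case $-K_X=D(\kappa)$ and $\kappa\in\Pcal_{w,P}$.

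If $\Lcal_\kappa$ is ample on $X$, then its degree $\hat n_k$ on $\XX_{s_k,P}$ is positive. Conversely, suppose all $\hat n_k>0$, and let $\kappa'=\kappa+\sum_{k\in I^P\setminus I^P_w}\omega_k$. Then $\Lcal_{\kappa'}$ is ample on $G/P$. Its restriction to $X$ has the same degrees on Schubert curves as $\Lcal_\kappa$, so the two are isomorphic by the proof of Lemma~\ref{l:Picard}.
\end{proof}

\subsection{A unimodular choice of $\Bcal$}
In \cite[Theorem 4]{LRY} the criterion is stated for a set $\Bcal$, depending on choices, for which $M_\Bcal$ is unipotent and triangular. Corollary~\ref{c:Fano} does not require such a set, but for completeness we show that one exists. Here we do follow the idea of \cite[Section 5.1]{LRY}. Passing to $ww_P$ removes the need for the recursion of \cite[Section 5.2]{LRY}.

\begin{prop}
If $G$ is simply-laced, there are elements $\checkmu(k)\in\RpwP$, for $k\in I^P_w$, and an ordering of $I^P_w$ such that $\big(\langle\omega_i,\checkmu(k)\rangle\big)_{k,i\in I^P_w}$ is unipotent and lower-triangular.
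\end{prop}

\begin{proof}
Identify roots with coroots. Put $v=ww_P$ and $N(u)=\{\beta\in R^+\mid u\beta<0\}$, so that $|N(u)|=\ell(u)$. Call $\eta\in N(v)$ indecomposable if it is not a sum of two elements of $N(v)$.

If $\eta$ is indecomposable, then $vs_\eta\prec v$. This is part of \cite[Theorem 2.17]{En}, and can be seen by counting. Let $\beta\in N(v)\setminus\{\eta\}$. If $s_\eta\beta>0$, send $\beta$ to $s_\eta\beta\in N(vs_\eta)$. Otherwise $-s_\eta\beta=\eta-\beta$ is a positive root outside $N(v)$, so $\beta\in N(vs_\eta)$, and we send $\beta$ to itself. This map is injective, since $s_\eta$ takes images of the first kind to positive roots and images of the second kind to negative roots. Hence $\ell(vs_\eta)\ge\ell(v)-1$, while $vs_\eta<v$ because $\eta\in N(v)$.

Suppose moreover that $s_\eta\notin W_P$. In the factorisation $vs_\eta=xy$ of (B1) we then have $x<w$, and comparing lengths gives $x\prec w$ and $y=w_P$. Thus $x=ws_{w_P\eta}$, and the positive root $w_P\eta$ lies in $\RpwP$. It has the same pairing as $\eta$ with each $\omega_i$ for $i\in I^P$.

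Fix a reduced word $v=s_{i_1}\cdots s_{i_r}$, and order $I^P_w$ by first appearance when the word is read from right to left. Given $k\in I^P_w$, let $p$ be maximal with $i_p=k$. The root $s_{i_r}\cdots s_{i_{p+1}}\alpha_k\in N(v)$ is $\alpha_k$ plus a combination of $\alpha_{i_{p+1}},\dots,\alpha_{i_r}$. Write it as a sum of indecomposable elements of $N(v)$. Exactly one summand $\eta$ involves $\alpha_k$, and it is again of this form. The elements $\checkmu(k)=w_P\eta$ are as required.
\end{proof}

\section{Examples}\label{s:Examples}

\begin{example}
In type $A_3$ take $I^P=\{2\}$ and $w=s_1s_3s_2$. Then $\XX_{w,P}$ is the quadric cone over $\mathbb P^1\times\mathbb P^1$, and $\RpwP=\{\checkalpha_1+\checkalpha_2,\ \checkalpha_2+\checkalpha_3\}$. Both coefficients of $D(\omega_2)$ equal $1$, so $\Cl/\Pic\cong\ZZ$. Either choice of $\Bcal$ gives $\kappa=3\omega_2$, which satisfies \eqref{e:Gor}. The variety is thus Gorenstein and Fano, but not $\QQ$-factorial.
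\end{example}

\begin{example}
This example shows where the induction fails when there are two root lengths. In type $B_2$ let $\alpha_1=e_1-e_2$ and $\alpha_2=e_2$, so that $\ZZ R=\ZZ^2$ and $\omega_1=e_1$. Take $I^P=\{1\}$ and $w=s_2s_1$. Then $\XX_{w,P}$ is the cone over a conic and $\RpwP=\{2e_1\}$. For $\lambda=\frac12e_1$ the divisor $D(\lambda)$ is a line of the cone, which is $\QQ$-Cartier but not Cartier.

Here $v=s_2s_1s_2$, and $u\lambda=\pm\frac12e_2$ for $u$ in the top two ranks of $[e,v]$. The element $u=s_2$ is covered by $s_\beta u$ and $s_\gamma u$, where $\beta=e_1-e_2$ and $\gamma=e_1+e_2$. Since $\frac12\beta-\frac12\gamma\in\ZZ R$, the conclusion of Lemma~\ref{l:tworoots} fails for this pair, and indeed $u\lambda=\frac12e_1\not\equiv w\lambda$.
\end{example}

\begin{thebibliography}{WY23}

\bibitem[BGL]{BGL} G.~T. Barkley, C.~Gaetz and T.~Lam, \emph{Combinatorial invariance for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, arXiv:2601.07793.

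\bibitem[BGG]{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand, \emph{Differential operators on the base affine space and a study of $\mathfrak g$-modules}, in: Lie groups and their representations (Budapest, 1971), Halsted, 1975, 21--64.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BMB]{BMB} M.~Bousquet-M\'elou and S.~Butler, \emph{Forest-like permutations}, Ann. Comb. 11 (2007), 335--354.

\bibitem[Br]{Br} M.~Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005, 33--85.

\bibitem[CDM]{CDM} F.~Caselli, M.~D'Adderio and M.~Marietti, \emph{Weak generalized lifting property, Bruhat intervals and Coxeter matroids}, arXiv:1904.10208.

\bibitem[Ch]{Ch} C.~Chevalley, \emph{Sur les d\'ecompositions cellulaires des espaces $G/B$}, Proc. Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994, 1--23.

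\bibitem[Do]{Dou} M.~Dou, \emph{The Woo--Yong conjecture}, arXiv:2611.09237.

\bibitem[Dy]{Dy} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. 78 (1991), 185--191.

\bibitem[En]{En} H.~Enomoto, \emph{Bruhat inversions in Weyl groups and torsion-free classes over preprojective algebras}, arXiv:2002.09205.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FW]{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004), 641--661.

\bibitem[LRY]{LRY} C.~Li, K.~Rietsch and M.~Yang, \emph{An anticanonical perspective on $G/P$ Schubert varieties}, arXiv:2506.18388.

\bibitem[Ma]{Mat} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque 159--160 (1988).

\bibitem[Pa]{Pa} L.~Patimo, \emph{A combinatorial formula for the coefficient of $q$ in Kazhdan--Lusztig polynomials}, Int. Math. Res. Not. (2021), 3203--3223.

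\bibitem[RR]{RR} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985), 217--224.

\bibitem[Ra]{Ra} A.~Ramanathan, \emph{Equations defining Schubert varieties and Frobenius splitting of diagonals}, Publ. Math. IH\'ES 65 (1987), 61--90.

\bibitem[TW]{TW} E.~Tsukerman and L.~Williams, \emph{Bruhat interval polytopes}, Adv. Math. 285 (2015), 766--810.

\bibitem[WY06]{WY06} A.~Woo and A.~Yong, \emph{When is a Schubert variety Gorenstein?}, Adv. Math. 207 (2006), 205--220.

\bibitem[WY23]{WY23} A.~Woo and A.~Yong, \emph{Schubert geometry and combinatorics}, arXiv:2303.01436.

\end{thebibliography}

\end{document}
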